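# Unbounded nonreciprocity in free-energy-minimizing chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open chemical reaction networks can oscillate while a free energy decreases monotonically. Evans, Shen, and Omar recently demonstrated this for complex-balanced cycles, where the coherence $Q=|\Im\lambda/\Re\lambda|$ of a Jacobian eigenvalue reaches $\cot(\pi/n)$ with $n$ species and infinitely strong driving. Here, we prove that free-energy minimization places no limit on coherence. A reversible three-species network, driven by $k_{\rm B}T\ln 9$ per step, reaches $Q=\infty$ while its grand potential remains a Lyapunov functional for every free energy and every diffusion matrix. The same construction gives the Onsager matrix any prescribed antisymmetric part, and a fixed bimolecular network has unbounded $Q$. Complex balance does impose a limit, whose order we determine: with at most $m$ molecules per complex, the optimal $Q$ grows as $n^m$ at fixed $m$ and as $m^{n/2}$ at fixed $n$.

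---

*Introduction.—* Chemical oscillations keep time in living matter, and their usefulness depends on how many cycles they complete before they fade or saturate [1]. At the continuum level, such oscillations signal nonreciprocity [2] and appear as complex eigenvalues $\lambda$ of the Jacobian at a steady state. Their strength is measured by the coherence
$$Q\equiv\frac{|\Im\lambda|}{|\Re\lambda|}.\tag{1}$$
A mode completes $Q/2\pi$ cycles while its amplitude changes by a factor of $e$. Passive relaxation has $Q=0$.

Evans, Shen, and Omar [3] recently showed that $Q>0$ is compatible with the minimization of a free energy. Near a complex-balanced (CB) steady state, chemostats break Onsager reciprocity but the grand potential remains a Lyapunov functional. Their irreversible cycle of $n$ species has an instability with $Q=\cot(\pi/n)$, and they anticipated that a wider class of driven systems behaves similarly. Outside complex balance, however, they discussed only a local Lyapunov function for the linearized dynamics.

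The Lyapunov property of CB networks goes back to Horn and Jackson [4]. It has been extended to nonideal mixtures, to diffusion, and to more general rate laws [5–7]. It also holds for "disguised" CB networks, whose rate equations coincide with those of a CB network [8,9]. Separately, the coherence of first-order kinetics is known to be bounded by the length and affinity of the reaction cycles [1,10–12]. These bounds carry over to CB networks, as we explain below. One might therefore suspect that any network that minimizes a free energy must be large and strongly driven to oscillate coherently.

We show that this suspicion is false. Three species and finite driving suffice for $Q=\infty$, with the grand potential decreasing under the full nonlinear reaction-diffusion dynamics. Imaginary eigenvalues alone are familiar from any Hopf bifurcation. What is new is that they coexist with a global Lyapunov functional, for arbitrary interactions. We then determine the optimal order of $Q$ within complex balance. It far exceeds $\cot(\pi/n)$ but is finite, which also shows that our networks are not CB in disguise.

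*Constitutive Dynamics.—* We adopt the model of Ref. [3] and set $k_{\rm B}T=1$. The densities $\boldsymbol\rho$ of $n$ evolving species have a smooth free energy $F$, not necessarily convex, and chemical potentials $\boldsymbol\mu=\delta F/\delta\boldsymbol\rho$. We list the two directions of a reaction separately. Reaction $r$ converts a complex $\mathbf y_r\in\mathbb Z_{\ge0}^n$ into a complex $\mathbf y_r'$ at the rate $j_r=k_re^{\mathbf y_r\cdot\boldsymbol\mu}$, where the constant $k_r$ absorbs the chemostat potentials. The *molecularity* is the largest number of evolving molecules in a complex.

Let $\boldsymbol\mu^{\rm SS}$ be the potentials of a uniform steady state and define $\mathbf x\equiv\boldsymbol\mu-\boldsymbol\mu^{\rm SS}$. In a periodic domain, the dynamics are
$$\partial_t\boldsymbol\rho=\sum_\alpha\partial_\alpha\big(\overline{\mathbf L}\,\partial_\alpha\boldsymbol\mu\big)+\mathbf g(\mathbf x),\qquad 
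\mathbf g(\mathbf x)=\sum_rj_r^{\rm SS}e^{\mathbf y_r\cdot\mathbf x}(\mathbf y_r'-\mathbf y_r),\tag{2}$$
where $\overline{\mathbf L}$ is symmetric positive-definite (PD) and $\mathbf g(\mathbf 0)=\mathbf 0$. The Jacobian at wavenumber $q$ is
$$\mathbf A(q)=-\big(\boldsymbol{\mathcal V}+q^2\overline{\mathbf L}\big)\mathbf H(q),\qquad
\boldsymbol{\mathcal V}=\sum_rj_r^{\rm SS}(\mathbf y_r-\mathbf y_r')\,\mathbf y_r^{\top}.\tag{3}$$
Here $\mathbf H$ is the real symmetric Hessian of $F$, and $\boldsymbol{\mathcal V}$ is the Onsager matrix of the reactions. We will often take $\mathbf H=h\mathbf I$ at $q=0$, with $h\ne0$. The case $h>0$ includes an ideal solution at equal densities, and $h<0$ includes the unstable double-well state studied in Ref. [3].

Along smooth solutions, the grand potential $\Omega\equiv F-\boldsymbol\mu^{\rm SS}\cdot\int\boldsymbol\rho$ obeys
$$\frac{d\Omega}{dt}=\int\Big[\Phi(\mathbf x)-\sum_\alpha\partial_\alpha\boldsymbol\mu\cdot\overline{\mathbf L}\,\partial_\alpha\boldsymbol\mu\Big],\qquad
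\Phi\equiv\mathbf x\cdot\mathbf g=\sum_rj_r^{\rm SS}e^{w_r}(w_r'-w_r),\tag{4}$$
with $w_r=\mathbf y_r\cdot\mathbf x$ and $w_r'=\mathbf y_r'\cdot\mathbf x$. Therefore, $\Omega$ is a Lyapunov functional for *every* $F$ and $\overline{\mathbf L}$ whenever
$$\Phi(\mathbf x)\le0\quad\text{for all }\mathbf x\in\mathbb R^n.\tag{5}$$
We call this the Horn-Jackson (HJ) inequality.

A steady state is CB when the total rates into and out of each complex are equal. In that case, Eq. (5) follows by summing $e^w(w'-w)\le e^{w'}-e^w$ over the reactions [4]. It is helpful to read this argument as a quadrature. Around a cycle of complexes, $\Phi$ is the left-endpoint approximation to $\oint e^w\,dw=0$. The error has the correct sign, but it is of second order in each step. Since $\Phi=-\mathbf x\cdot\boldsymbol{\mathcal V}\mathbf x+O(|\mathbf x|^3)$, this error gives $\boldsymbol{\mathcal V}$ a symmetric part, which limits $Q$. We will remove it with a higher-order rule.

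*Nonreciprocity in Catalytic Reaction Cycles.—* Consider $n\ge3$ species on a ring, with indices taken modulo $n$. Each conversion of $Z_i$ into $Z_{i+1}$ proceeds through two reversible catalytic channels:
$$3Z_i\ \underset{(3+\epsilon)k}{\overset{(3+\epsilon)k}{\rightleftharpoons}}\ 2Z_i+Z_{i+1},\qquad\quad
Z_i+2Z_{i+1}\ \underset{k}{\overset{9k}{\rightleftharpoons}}\ 3Z_{i+1}.\tag{6}$$
The first channel is passive. The second is driven by a chemostatted fuel and waste whose chemical potentials differ by $\ln9\approx2.2$. The state $\boldsymbol\mu^{\rm SS}=\mathbf 0$ is steady but not CB. Our main result is the following.

*The network (6) satisfies the HJ inequality if and only if $\epsilon\ge0$. For $\mathbf H=h\mathbf I$ and $\epsilon\ge0$, its Jacobian has a nonzero eigenvalue with*
$$Q=\frac{12}{\epsilon}\cot\frac{\pi}{n}.\tag{7}$$
*At $\epsilon=0$, the matrix $\boldsymbol{\mathcal V}$ is antisymmetric and $Q=\infty$, yet $\Omega$ strictly decreases in every nonstationary state.*

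To prove this, let $a=e^{x_i}$ and $b=e^{x_{i+1}}$. The net current from $Z_i$ to $Z_{i+1}$ is
$$J_i=k\big[(3+\epsilon)a^2(a-b)+b^2(9a-b)\big]=k\big[(a+b)^3-2(b-a)^3-\epsilon a^2(b-a)\big].\tag{8}$$
We have $g_i=J_{i-1}-J_i$, and hence $\Phi=\sum_i(x_{i+1}-x_i)J_i$. The term $(a+b)^3$ carries the weights $1,3,3,1$ of Simpson's three-eighths rule.

Define
$$\sigma=a+b,\qquad u=\frac{b-a}{a+b}\in(-1,1),\qquad\tau=\operatorname{artanh}u=\tfrac12\ln\frac ba.\tag{9}$$
Using $b^3-a^3=\tfrac34\sigma^3(u+u^3/3)$, we obtain the identity
$$\frac{J_i}{k}\ln\frac ba-\frac83(b^3-a^3)=2\sigma^3\Big[\Big(\tau-u-\frac{u^3}3\Big)-2u^3\tau\Big]-\epsilon a^2(b-a)\ln\frac ba.\tag{10}$$
The power series of $\tau$ bounds the quadrature error:
$$\Big|\tau-u-\frac{u^3}3\Big|=\sum_{l\ge2}\frac{|u|^{2l+1}}{2l+1}\le\sum_{l\ge2}\frac{|u|^{2l+1}}{2l-3}=u^4|\tau|\le u^3\tau.\tag{11}$$
The square bracket in Eq. (10) therefore lies between $-3u^3\tau$ and $-u^3\tau$. Upon summing around the ring, the terms $b^3-a^3$ cancel. Since $2\sigma^3u^3\tau=(b-a)^3\ln(b/a)$, we find for all $\epsilon\ge0$:
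$$\Phi\le-kD,\qquad D\equiv\sum_i\big(e^{x_{i+1}}-e^{x_i}\big)^3(x_{i+1}-x_i)\ge0.\tag{12}$$
At $\epsilon=0$ we also have $\Phi\ge-3kD$. If $d\Omega/dt=0$, then $\boldsymbol\mu$ is spatially uniform and all $x_i$ are equal, so the state is stationary.

Linearizing Eq. (8) gives $J_i\approx k[8+12(x_i+x_{i+1})+\epsilon(x_i-x_{i+1})]$, and thus
$$(\boldsymbol{\mathcal V}\mathbf x)_i=12k\,(x_{i+1}-x_{i-1})+\epsilon k\,(2x_i-x_{i+1}-x_{i-1}).\tag{13}$$
It follows that $\mathbf x\cdot\boldsymbol{\mathcal V}\mathbf x=\epsilon k\sum_i(x_{i+1}-x_i)^2$, so the HJ inequality fails near $\mathbf x=\mathbf 0$ when $\epsilon<0$. Finally, the Jacobian $-h\boldsymbol{\mathcal V}$ is circulant, with eigenvalues
$$\lambda_l=-hk\Big[4\epsilon\sin^2\frac{\pi l}{n}+24\,\mathrm i\,\sin\frac{2\pi l}{n}\Big].\tag{14}$$
The mode $l=1$ gives Eq. (7), which completes the proof.

Infinite coherence changes the nonlinear dynamics qualitatively. Take a well-mixed system with $n=3$ and $\epsilon=0$, and a perturbation with $\sum_i\delta\rho_i=0$ and small amplitude $r=|\delta\boldsymbol\rho|$. The excess grand potential per volume is $\delta\Omega=hr^2/2+O(r^3)$, and $D$ lies between two positive multiples of $r^4$. The bounds $-3kD\le\Phi\le-kD$ then confine $d(1/\delta\Omega)/dt$ between two positive constants. Meanwhile, the phase turns at the rate $12\sqrt3\,k|h|+O(r)$.

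For $h>0$, the densities therefore oscillate with an amplitude that decays only as $t^{-1/2}$. For $h<0$, a perturbation of initial size $r$ completes of order $r^{-2}$ revolutions before it reaches a fixed small amplitude. A growing mode with finite $Q$ completes only of order $\ln(1/r)$.

The ring is also a building block for arbitrary transverse forces.

*If a network satisfies the HJ inequality and $\mathbf B$ is any real antisymmetric matrix, one can add reversible reactions that change $\boldsymbol{\mathcal V}$ into $\boldsymbol{\mathcal V}+\mathbf B$ while preserving the steady state and the HJ inequality. The added reactions have molecularity at most three and steady-state affinities at most $\ln9$.*

Indeed, for each pair with $B_{ij}>0$, add the ring (6) on $(Z_0,Z_i,Z_j)$, where $Z_0$ is chemostatted so that $x_0=0$. Choose the rate coefficients so that the labels in Eq. (6) are the steady-state rates, with $\epsilon=0$ and $k=B_{ij}/12$. The ring generates no species at $\mathbf x=\mathbf 0$, and its contribution to $\Phi$ is nonpositive by Eq. (12). By Eq. (13), it adds $B_{ij}$ to $\mathcal V_{ij}$ and $-B_{ij}$ to $\mathcal V_{ji}$, and changes no other entry.

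Arbitrarily large coherence requires neither trimolecular steps nor exact tuning. Consider six species $Z_i$ and $Y_i$, with $i$ taken modulo three and rate coefficients given in units of $k$:
$$\begin{gathered}
2Z_i\underset{1+\epsilon}{\overset{3+\epsilon}{\rightleftharpoons}}Z_i+Y_i\underset{3}{\overset{1}{\rightleftharpoons}}Z_i+Z_{i+1}\underset{1}{\overset{5}{\rightleftharpoons}}Y_i+Z_{i+1}\underset{1}{\overset{9}{\rightleftharpoons}}2Z_{i+1},\\
Z_i+Z_{i+1}\underset{\kappa}{\overset{\kappa}{\rightleftharpoons}}2Y_i.
\end{gathered}\tag{15}$$
In Appendices A and B, we prove the following.

*For every $\epsilon>0$ and all sufficiently large $\kappa$, the network (15) satisfies the HJ inequality. It continues to do so, about a shifted steady state, under all sufficiently small changes of its rate coefficients. For $\mathbf H=h\mathbf I$, it has an eigenvalue with $Q\to8\sqrt3/\epsilon$ as $\kappa\to\infty$.*

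Any prescribed coherence is thus exceeded on an open set of rate coefficients of one bimolecular network. The molecularity cannot be lowered further. Every steady state of a first-order network is CB, and we now show that this bounds $Q$.

*Nonreciprocity in Complex-Balanced Networks.—* Let $M$ be the number of distinct sums $\mathbf y+\mathbf y'$ of two complexes of a network, including those with $\mathbf y=\mathbf y'$. If the molecularity is at most $m$, each sum contains at most $2m$ molecules, so $M\le\binom{n+2m}{n}$.

*At a CB steady state, for every $\mathbf H$, $\overline{\mathbf L}$, and $q$, each nonzero eigenvalue of $\mathbf A(q)$ satisfies*
$$Q\le\sqrt M\le\binom{n+2m}{n}^{1/2}.\tag{16}$$

To see this, let $\mathbf A\mathbf v=\lambda\mathbf v$ with $\lambda\neq0$ and set $\mathbf z=\mathbf H\mathbf v$. The CB rates form a circulation on the graph of complexes, so they decompose into directed cycles $c$ with weights $j_c>0$. The map $\mathbf y\mapsto w=\mathbf y\cdot\mathbf z$ sends each cycle to a closed polygon in the complex plane. Let $\mathcal A_c$ be its signed area and $E_c$ the sum of its squared side lengths. Around the polygon, $\sum_l(\bar w_l-\bar w_{l+1})w_l=E_c/2+2\mathrm i\mathcal A_c$. Equation (3) then gives
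$$-\lambda\,\mathbf v^\dagger\mathbf H\mathbf v=\sum_cj_c\Big(\frac{E_c}2+2\mathrm i\,\mathcal A_c\Big)+q^2\,\mathbf z^\dagger\overline{\mathbf L}\mathbf z.\tag{17}$$
The right-hand side has a positive real part. Otherwise $q^2\mathbf z=\mathbf 0$ and $w$ is constant on each cycle, which implies $\boldsymbol{\mathcal V}\mathbf z=\mathbf 0$ and $\lambda=0$. As $\mathbf v^\dagger\mathbf H\mathbf v$ is real, either all $E_c$ vanish and $Q=0$, or
$$Q\le\frac{4\,|\sum_cj_c\mathcal A_c|}{\sum_cj_cE_c}.\tag{18}$$
The vertices of each polygon have at most $M$ distinct pairwise sums. In Appendix C, we prove that this implies $4|\mathcal A_c|\le\sqrt M\,E_c$, which establishes Eq. (16).

The polygon picture is due to Ohga, Ito, and Kolchinsky [11]. For the stationary fluxes of a Markov process, their theorem bounds the ratio in Eq. (18) by $\max_c\tanh(\mathcal F_c/2N_c)\cot(\pi/N_c)$, where $N_c$ and $\mathcal F_c$ are the length and affinity of a simple cycle. CB rates are such fluxes on the graph of complexes, so their bound also applies here. However, a cycle can contain of order $m^n$ complexes at fixed $n$, whereas Eq. (16) is of order $m^{n/2}$.

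Equation (16) has the optimal order in both $n$ and $m$. Let $Q_{\rm CB}(n,m)$ be the supremum of $Q$ over CB systems with at most $n$ species and molecularity at most $m$. The networks constructed in Appendix D give
$$Q_{\rm CB}\ge\Big(1+\Big\lfloor\frac{n-3}{2m+2}\Big\rfloor\Big)^m\ \ \ (n\ge2m+5),\qquad
Q_{\rm CB}\ge\Big\lfloor\frac mn\Big\rfloor^{n/2}\ \ \ (m\ge2n\ge4).\tag{19}$$
Combining Eqs. (16) and (19), we conclude that
$$Q_{\rm CB}=\Theta(n^m)\ \text{ at fixed }m,\qquad Q_{\rm CB}=\Theta(m^{n/2})\ \text{ at fixed }n\ge2.\tag{20}$$
Bimolecular reactions therefore already raise the linear growth found in Ref. [3] to quadratic growth. Taking $n=2m+5$ gives the exponentially large value $2^{(n-5)/2}$. No special Hessian is needed: for $m\ge2$, three quarters of the first bound in Eq. (19) is reached with $\mathbf H=h\mathbf I$.

The upper bound also covers disguised CB networks. Craciun, Jin, and Yu proved that a mass-action system with a CB realization has one that uses only its own reactant complexes [8]. Equation (16) thus holds with the same $M$. For small $\epsilon$ (and large $\kappa$), the networks (6) and (15) violate it, so they have no CB realization.

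*Discussion and Conclusions.—* Free-energy minimization requires the symmetric part of the reactive Onsager matrix to be positive semidefinite. We have shown that it leaves the antisymmetric part entirely free. The need for many species and strong driving in Ref. [3] is thus a property of complex balance, and it disappears in the wider class of networks that satisfy the HJ inequality. This also sharpens the analogy drawn in Ref. [3] with a particle subject to odd drag: at linear order, chemical reactions can realize any odd mobility, even with no even part.

Several quantitative questions remain. The value $Q=\infty$ occurs on the boundary of the HJ region, and our robustness statement concerns arbitrarily large but finite $Q$. We have not estimated how large $\kappa$ must be in Eq. (15). Within complex balance, the constants in Eq. (20) and the exponential growth rate for $m\propto n$ are undetermined, and the optimal networks use many reactions with matched rates. By comparison, the three-species ring needs only six reversible reactions and one fuel.

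## Appendices

*Appendix A: fast equilibria.—* A reversible reaction with equal forward and backward steady rates adds a positive multiple of $(\mathbf y'-\mathbf y)(\mathbf y'-\mathbf y)^\top$ to $\boldsymbol{\mathcal V}$. Speeding up a set of such reactions gives $\boldsymbol{\mathcal V}_\kappa=\boldsymbol{\mathcal V}_0+\kappa\mathbf S$, with $\mathbf S$ symmetric positive semidefinite. Let the columns of an $n\times n_0$ matrix $\mathbf C$ be a basis of $\ker\mathbf S$, and let $\mathbf H$ be positive or negative definite. We claim that, as $\kappa\to\infty$, $n_0$ eigenvalues of $-\boldsymbol{\mathcal V}_\kappa\mathbf H$ converge to those of
$$-\mathbf G^{-1}\mathbf C^\top\boldsymbol{\mathcal V}_0\mathbf C,\qquad\mathbf G\equiv\mathbf C^\top\mathbf H^{-1}\mathbf C.\tag{A1}$$
The eigenvalues are the zeros of $\det(\boldsymbol{\mathcal V}_\kappa+\lambda\mathbf H^{-1})$. Complete $\mathbf C$ to an invertible matrix $\mathbf T$. Then $\mathbf T^\top\mathbf S\mathbf T=\operatorname{diag}(\mathbf 0,\mathbf S')$ with $\mathbf S'$ PD, and
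$$\kappa^{n_0-n}\det\big[\mathbf T^\top(\boldsymbol{\mathcal V}_\kappa+\lambda\mathbf H^{-1})\mathbf T\big]\to\det\mathbf S'\,\det\big(\mathbf C^\top\boldsymbol{\mathcal V}_0\mathbf C+\lambda\mathbf G\big)$$
coefficient by coefficient in $\lambda$. The limit has degree $n_0$, so Hurwitz's theorem on the convergence of zeros proves the claim.

*Appendix B: the bimolecular network.—* We set $k=1$ in Eq. (15). At $\boldsymbol\mu=\mathbf 0$, the first and third reactions convert $Z_i$ into $Y_i$ at the net rate $2+4=6$. The second and fourth convert $Y_i$ into $Z_{i+1}$ at the net rate $-2+8=6$. This state is therefore steady.

Every complex has two molecules, so $\mathbf 1\cdot\mathbf g=0$ and $\Phi(\mathbf x+s\mathbf 1)=e^{2s}\Phi(\mathbf x)$. It thus suffices to prove $\Phi\le0$ on the hyperplane $\Pi=\{\mathbf 1\cdot\mathbf x=0\}$.

Let $x_i$ and $\tilde x_i$ be the potentials of $Z_i$ and $Y_i$. Displaying the dependence on $\kappa$, we have $\Phi_\kappa=\Phi_0-\kappa\Psi$, where
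$$\Psi=\sum_i\big(e^{2\tilde x_i}-e^{x_i+x_{i+1}}\big)(2\tilde x_i-x_i-x_{i+1})\ge0.$$
The function $\Psi$ vanishes exactly on the subspace $W=\{2\tilde x_i=x_i+x_{i+1}\ \forall i\}$, which is also $\ker\mathbf S$.

We first work on $W$. For $\boldsymbol\xi\in W$, each of the first four forward reactions changes $\mathbf y\cdot\boldsymbol\xi$ by $(\xi_{i+1}-\xi_i)/2$. For $\mathbf x\in W$, and now with $a=e^{x_i/2}$ and $b=e^{x_{i+1}/2}$, summing their net rates gives
$$\boldsymbol\xi\cdot\mathbf g(\mathbf x)=\frac12\sum_i(\xi_{i+1}-\xi_i)P_i,\qquad P_i=3a^4+2a^2b^2+8ab^3-b^4-\epsilon a^3(b-a).\tag{B1}$$
In the variables of Eq. (9), $P_i=\tfrac14\sigma^4(3+2u^2-u^4-8u^3)-\epsilon a^3(b-a)$ and $b^4-a^4=\tfrac12\sigma^4(u+u^3)$. Hence
$$P_i\ln\frac ba-3(b^4-a^4)=\frac{\sigma^4}2\big(R-8u^3\tau\big)-\epsilon a^3(b-a)\ln\frac ba,\tag{B2}$$
where
$$R=(3+2u^2-u^4)\tau-3(u+u^3)=\sum_{l\ge2}\Big(\frac3{2l+1}+\frac2{2l-1}-\frac1{2l-3}\Big)u^{2l+1}.$$
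Each coefficient has magnitude at most $5/(2l-3)$, so $|R|\le5u^3\tau$ as in Eq. (11). Summing Eq. (B2) over $i$ shows that $\Phi_0<0$ at every nonzero point of $W\cap\Pi$.

Linearizing Eq. (B1) gives, for $\boldsymbol\xi,\mathbf x\in W$,
$$\boldsymbol\xi\cdot\boldsymbol{\mathcal V}_0\mathbf x=\frac14\sum_i(\xi_{i+1}-\xi_i)\big[\epsilon(x_{i+1}-x_i)-24(x_i+x_{i+1})\big].\tag{B3}$$
In particular, $\mathbf x\cdot\boldsymbol{\mathcal V}_0\mathbf x=\tfrac\epsilon4\sum_i(x_{i+1}-x_i)^2$ is PD on $W\cap\Pi$. We now extend the inequality to all of $\Pi$ in three steps.

(i) *Near the origin.* On the unit sphere of $\Pi$, the open sets $\{\mathbf x\cdot\boldsymbol{\mathcal V}_\kappa\mathbf x>0\}$ increase with $\kappa$ and cover the sphere. By compactness, the form is PD on $\Pi$ for some $\kappa_1>0$. Thus $\Phi_{\kappa_1}<0$ for $0<|\mathbf x|\le r_1$, for some $r_1>0$.

(ii) *Far from the origin.* There is an $r_2$ such that $\Phi_{\kappa_1}<0$ for $|\mathbf x|\ge r_2$. We use a standard argument for networks with a connected graph of complexes [13]. Suppose that $\Phi_{\kappa_1}\ge0$ along a sequence in $\Pi$ with $|\mathbf x|\to\infty$, and let $w_{\max}$ be the largest value of $\mathbf y\cdot\mathbf x$ over complexes. Along a subsequence, each gap $w_{\max}-\mathbf y\cdot\mathbf x$ either stays bounded or diverges. Both cases occur, because all $2Z_i$ and $2Y_i$ are complexes and $\mathbf x\in\Pi$.

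The graph is connected and reversible, so some reaction leads from a complex with a bounded gap to one with a divergent gap. Its term in $e^{-w_{\max}}\Phi_{\kappa_1}$ tends to $-\infty$. Every other term is at most $j_r^{\rm SS}(w_{\max}-w_r)e^{w_r-w_{\max}}\le j_r^{\rm SS}/e$. This is a contradiction. The same argument gives a single $r_2$ when the rates vary over a compact subset of $(0,\infty)$.

(iii) *In between.* On the compact shell $r_1\le|\mathbf x|\le r_2$, the open sets $\{\Phi_\kappa<0\}$ increase with $\kappa$. They cover the shell, since $\Phi_0<0$ on $W$ and $\Psi>0$ off $W$. One of them therefore contains the whole shell.

Increasing $\kappa$ preserves (i) and (ii), so the HJ inequality holds for all large $\kappa$.

Now fix such a $\kappa$ and perturb the rate coefficients. The derivative of $\mathbf g:\Pi\to\Pi$ at the origin is invertible by (i). The implicit function theorem gives a nearby steady state, with nearby steady rates. About this state, $\Phi$ again has the form in Eq. (4), vanishes with its gradient at the origin, and is $C^2$-close to the unperturbed function on compact sets. It therefore remains negative on a fixed punctured ball, on the compact shell outside that ball, and, by the uniformity in (ii), beyond the shell.

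Finally, take $\mathbf H=h\mathbf I$ and use $(x_1,x_2,x_3)$ as coordinates on $W$. Both matrices in Eq. (A1) are then circulant, and $\mathbf G$ has real nonzero eigenvalues. The matrix of Eq. (B3) has the eigenvalue $\epsilon\sin^2(\pi/3)+12\,\mathrm i\sin(2\pi/3)$. Appendix A then gives $Q\to8\sqrt3/\epsilon$.

*Appendix C: an isoperimetric inequality for sumsets.—* Consider a closed plane polygon, possibly self-intersecting, whose vertices have at most $M$ distinct pairwise sums. We prove that its signed area and the sum of its squared side lengths satisfy
$$4|\mathcal A|\le\sqrt M\,E.\tag{C1}$$

We begin with an integral inequality. For nonnegative step functions $f_1$ and $f_2$ of bounded support on $\mathbb R$,
$$I\equiv\iint\min\{M,f_1(\xi)f_2(\eta)\}\,d\xi\,d\eta\le2\sqrt M\Big[\int|\xi|f_1\,d\xi+\int|\eta|f_2\,d\eta\Big].\tag{C2}$$
Let $\alpha_i(s)$ be the measure of $\{f_i>s\}$, and let $\|\cdot\|$ denote the norm of $L^2(0,\infty)$. The integral of $|\xi|$ over a set of measure $\alpha$ is at least $\alpha^2/4$. Integrating over level sets gives $\|\alpha_i\|^2\le4\int|\xi|f_i\,d\xi$.

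Define $\Gamma(t)=\int_0^t\alpha_2$ and
$$\Lambda(s)=\int\min\{M,sf_2(\eta)\}\,d\eta=s\,\Gamma(M/s).$$
The function $\Lambda$ is Lipschitz with $\Lambda(0)=0$, so $I=\int\Lambda(f_1)\,d\xi=\int_0^\infty\alpha_1\Lambda'\,ds$. Substituting $t=M/s$, we find
$$\|\Lambda'\|^2=M\int_0^\infty\Big(\frac\Gamma t-\alpha_2\Big)^2dt=M\|\alpha_2\|^2.$$
The last step is a classical identity for the Hardy operator. It holds because $(\Gamma/t-\alpha_2)^2-\alpha_2^2=-(\Gamma^2/t)'$ and $\Gamma^2/t$ vanishes at both ends. The Cauchy-Schwarz inequality gives $I\le\sqrt M\|\alpha_1\|\|\alpha_2\|\le\tfrac12\sqrt M(\|\alpha_1\|^2+\|\alpha_2\|^2)$, which proves Eq. (C2).

We next replace each side of the polygon by a horizontal and a vertical leg. We may always take the horizontal leg first, or always the vertical leg first. The signed areas of these two staircases average to $\mathcal A$, so we choose one whose area has magnitude at least $|\mathcal A|$.

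Each leg has an original vertex at one end, which we call its *anchor*. Define the *cost* of a piece of a leg as the integral, along that piece, of the distance to its anchor. The total cost of the staircase is $E/2$.

Cut the legs along all horizontal and vertical lines through the vertices. The staircase becomes a closed walk on a plane grid. Its steps can be partitioned into simple loops and back-and-forth pairs of zero area, with each step keeping its anchor. Signed areas and costs are additive. It therefore suffices to show that a simple loop with interior $U$ satisfies $4|U|\le2\sqrt M\times(\text{its cost})$.

For any point $\mathbf p\in U$, the reflected region $2\mathbf p-U$ meets $U$ and has the same area. The two boundaries must intersect, since disjoint Jordan curves bound regions that are either disjoint or strictly nested. Hence $2\mathbf p$ is a sum of two points of the loop. Such sums therefore cover the dilated region $2U$, of area $4|U|$.

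Sums of two parallel pieces have zero area. A sum of a point on a horizontal piece and a point on a vertical piece has the form $\mathbf s+(\xi,\eta)$. Here $\mathbf s$ is a sum of two anchors, and $\xi$ and $\eta$ are the signed offsets from those anchors. Let $f_1(\xi)$ count the horizontal pieces of the loop that contain the offset $\xi$, and define $f_2(\eta)$ likewise for the vertical pieces. For given $(\xi,\eta)$, at most $\min\{M,f_1(\xi)f_2(\eta)\}$ values of $\mathbf s$ occur. Summing the covered areas over $\mathbf s$ gives $4|U|\le I$. The bracket in Eq. (C2) is exactly the cost of the loop, which proves Eq. (C1).

*Appendix D: complex-balanced networks of optimal order.—* We regard each species as an aggregate of two kinds of monomer, with composition $\mathbf c_i\in\mathbb Z_{\ge0}^2$. Let $\mathbf C$ be the $n\times2$ matrix with rows $\mathbf c_i$. For every lattice point on the boundary of the rectangle $[0,K_1]\times[0,K_2]$, choose a complex $\mathbf y$ whose total composition $\mathbf C^\top\mathbf y$ is that point. The origin corresponds to the complex with no evolving species. Join these complexes into one counterclockwise cycle with equal rate coefficients $k$. The state $\boldsymbol\mu=\mathbf 0$ is then CB. As in Ref. [3], the cycle is irreversible; small, equal backward rates preserve complex balance and change the eigenvalues continuously.

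The cycle makes $2K_1$ horizontal and $2K_2$ vertical unit steps, and it encloses the area $K_1K_2$. Equation (3) therefore gives
$$\mathbf C^\top\boldsymbol{\mathcal V}\mathbf C=k\begin{bmatrix}K_1&K_1K_2\\-K_1K_2&K_2\end{bmatrix}.\tag{D1}$$
Take $\mathbf H=\pm\mathbf C\operatorname{diag}(K_1^{-1},K_2^{-1})\mathbf C^\top$. Cyclically permuting a product of matrices preserves its nonzero eigenvalues, so those of $-\boldsymbol{\mathcal V}\mathbf H$ are $\mp k(1+\mathrm i\sqrt{K_1K_2})$ and its conjugate. Thus $Q=\sqrt{K_1K_2}$.

It remains to cover a large rectangle with few species. We use digit expansions in a base $p\ge2$, as in the classical construction of additive bases [14].

For many species, let $K_1=K_2=K=p^m$. Take the $4p-1$ nonzero boundary points whose coordinates are multiples of $p^{m-1}$. Add the species $(dp^l,0)$ and $(0,dp^l)$ for $1\le d\le p-1$ and $0\le l\le m-2$. This makes $2(m+1)(p-1)+3$ species in total. Expanding the varying coordinate in base $p$ writes each boundary point as a sum of at most one species of the first kind and at most $m-1$ of the second. The choice $p=1+\lfloor(n-3)/(2m+2)\rfloor$ gives the first bound in Eq. (19).

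For few species, write $n=n_1+n_2$ with $n_1,n_2\ge1$ and let $K_i=p^{n_i}$. Take the species $(p^l,0)$ for $0\le l<n_1$ and $(0,p^l)$ for $0\le l<n_2$. Every lattice point of the rectangle is a sum of at most $pn$ of them. The choice $p=\lfloor m/n\rfloor$ gives the second bound in Eq. (19).

Lastly, we adapt the first construction to $\mathbf H=h\mathbf I$ when $m\ge2$. The composition of every species other than the two monomers is the sum of the compositions of two smaller species. Add the corresponding bimolecular association reactions, with equal forward and backward rates $\kappa$. The steady state remains CB. By induction on aggregate size, $\ker\mathbf S$ is the column space of $\mathbf C$, so Appendix A applies with $\mathbf G=\mathbf C^\top\mathbf C/h$.

By symmetry, $G_{11}=G_{22}$. In units of $p^{2m-2}/h$, the entries satisfy
$$G_{12}=p^2+2p\sum_{d=1}^{p-1}d=p^3,\qquad G_{11}\ge(p+1)p^2+2\sum_{d=1}^{p-1}d^2=\frac{5p^3+p}3.$$
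Hence $0<G_{12}/G_{11}<3/5$. For a real $2\times2$ matrix with $4\det>\operatorname{tr}^2>0$, one has $1+Q^2=4\det/\operatorname{tr}^2$. Equations (A1) and (D1) then give the limiting value
$$1+Q^2=(1+K^2)\Big(1-\frac{G_{12}^2}{G_{11}^2}\Big)>\frac{16}{25}(1+K^2).\tag{D2}$$
Since $K\ge4$, it follows that $Q>3K/4$ for all sufficiently large $\kappa$.

---

[1] A. C. Barato and U. Seifert, Coherence of biochemical oscillations is bounded by driving force and network topology, Phys. Rev. E **95**, 062409 (2017).

[2] M. Fruchart and V. Vitelli, Nonreciprocal many-body physics, arXiv:2602.11111 (2026).

[3] D. Evans, Y. Shen, and A. K. Omar, Emergent nonreciprocity in open thermodynamically-consistent chemical reaction networks, arXiv:2604.18528 (2026).

[4] F. Horn and R. Jackson, General mass action kinetics, Arch. Ration. Mech. Anal. **47**, 81 (1972).

[5] A. M. Miangolarra and M. Castellana, On non-ideal chemical-reaction networks and phase separation, arXiv:2204.13577 (2022).

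[6] F. Avanzini, T. Aslyamov, É. Fodor, and M. Esposito, Nonequilibrium thermodynamics of non-ideal reaction–diffusion systems: Implications for active self-organization, J. Chem. Phys. **161**, 174108 (2024).

[7] F. Avanzini, T. Aslyamov, and M. Esposito, Identifying non-ideal reaction-diffusion systems unable to maintain diffusion out-of-equilibrium, arXiv:2607.06030 (2026).

[8] G. Craciun, J. Jin, and P. Y. Yu, An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems, SIAM J. Appl. Math. **80**, 183 (2020).

[9] B. Boros, G. Craciun, O. Henriksson, J. Jin, and D. Rojas La Luz, A flux-based approach for analyzing the disguised toric locus of reaction networks, arXiv:2510.03621 (2025).

[10] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, Izv. Akad. Nauk SSSR Ser. Mat. **10**, 167 (1946).

[11] N. Ohga, S. Ito, and A. Kolchinsky, Thermodynamic bound on the asymmetry of cross-correlations, Phys. Rev. Lett. **131**, 077101 (2023).

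[12] A. Kolchinsky, N. Ohga, and S. Ito, Cycle affinity and winding localize eigenvalues of Markov generators, arXiv:2605.15884 (2026).

[13] D. F. Anderson, Boundedness of trajectories for weakly reversible, single linkage class reaction systems, J. Math. Chem. **49**, 2275 (2011); M. Gopalkrishnan, E. Miller, and A. Shiu, A geometric approach to the global attractor conjecture, SIAM J. Appl. Dyn. Syst. **13**, 758 (2014).

[14] H. Rohrbach, Ein Beitrag zur additiven Zahlentheorie, Math. Z. **42**, 1 (1937).
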